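\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Hs{\mathrm{H}}
\newcommand\eps{\varepsilon}

\title{On rotationally symmetric subspaces of $L_p$ and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p>0$ that is not an even integer, we characterize the rotationally symmetric norms that embed isometrically into $L_p$, in finite and in infinite dimension, with no a priori smoothness assumption. As applications, we construct infinite dimensional non-Hilbert spaces that embed into $L_p$ together with their duals, and we find, in every dimension, the largest Banach--Mazur distance from the ball of a zonoid of revolution whose polar is a zonoid.
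\end{abstract}

\section*{Introduction}

This paper determines when a norm with rotational symmetry defines an \emph{$L_p$-subspace}, by which we mean a space linearly isometric to a subspace of $L_p(0,1)$.

Throughout, $E=(\R^2,N)$ is a normed plane with $N(\pm s,\pm t)=N(s,t)$, and $\varphi(t)=N(1,t)$. For $2\le n\le\infty$ and $1\le m<\infty$, let $\Hs_{n,m}(E)$ be the space $\ell_2^n\oplus\ell_2^m$ with the norm
\begin{equation}\label{norm}
\|(x,y)\|=N(|x|,|y|),
\end{equation}
where $|\cdot|$ is the Euclidean norm and $\ell_2^\infty=\ell_2$. When $m=1$, the unit balls are the origin-symmetric convex bodies of revolution.

Lonke \cite{Lonke} proved that if $\varphi\in C^2(\R)$ and $N$ is smooth at $(0,1)$, then $\Hs_{\infty,1}(E)$ is an $L_1$-subspace exactly when $\varphi''(\sqrt u)$ is completely monotone. In even dimensions he obtained an inversion formula and a necessary condition. Ryabogin and Zvavitch \cite{RZ} proved a version of the sufficiency part, and used it to show that the span of the constants and a Gaussian Hilbert space in $L_1$ has a dual that is again an $L_1$-subspace. This space is at distance about $1.10$ from Hilbert space, and it settles questions of Grothendieck and Schneider.

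\medskip

Our main result, Theorem~\ref{main} in Section~2, removes the smoothness assumptions from Lonke's theorem and extends it to all $n$, all $m$ and all non-even $p$. For $0<p<2$ it says that $\Hs_{n,m}(E)$ is an $L_p$-subspace if and only if
\[
-u^{1+\frac p2}\Big(\frac{d}{du}\Big)^{\frac{m+p}{2}}\Big[u^{\frac m2-1}\varphi(\sqrt u)^p\Big]
\quad\text{is $\tfrac{n+p}{2}$-monotone on $(0,\infty)$.}
\]
The derivative is that of Riemann and Liouville, and $\infty$-monotone means completely monotone. For $p>2$, two explicit conditions must be added. The finite dimensional $L_p$-subspaces also have a general description by the Fourier transform in $n+m$ variables, due to Koldobsky \cite{K92}. Absolute sums in $L_p$ were studied by Kalton and Zymonopoulou \cite{KZ}, using Mellin transforms and, as we do, Gaussian averages of the norm.

\medskip

Section~3 extends the counterexample to Grothendieck's question from $L_1$ to $L_p$. Given a compact set of positive exponents containing no even integer, we show that for small $\eps>0$ the space $\ell_2\oplus\ell_2^m$ with
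\begin{equation}\label{example}
\|(x,y)\|^2=(|x|^2+|y|^2)\Big(1+\frac{\eps|x|^2}{3|x|^2+|y|^2}\Big)
\end{equation}
and its dual are $L_p$-subspaces for all these exponents at once. This also yields complex examples. The idea of perturbing the Euclidean norm is due to Schneider \cite{Sch}, and was carried over to $L_p$ by Koldobsky \cite{K94}. Their estimates depend on the dimension, and ours do not depend on $n$.

\medskip

Section~4 returns to $p=1$ and solves Schneider's problem exactly for bodies of revolution. Among the zonoids of revolution in $\R^{n+1}$ whose polars are zonoids, the largest distance from the ball is attained by the unit ball of the space of affine functions in $L_1(S^{n-1})$. In every finite dimension this distance is strictly larger than that of the example in \cite{RZ}, to which it converges as $n\to\infty$. The extremal bodies also provide non-smooth zonoids whose polars are zonoids in every dimension. Above dimension two, such examples were previously known, as far as we are aware, only in dimensions three and four \cite{L97}.

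\medskip

Scalars are real unless the contrary is stated.

\section{Basic properties of the spaces $\Hs_{n,m}(E)$}

We write $E^*=(\R^2,N^*)$ for the dual of $E$, and $d(X)$ for the Banach--Mazur distance from $X$ to the Hilbert space of the same dimension. For $m=1$ the first proposition is contained in Section~1 of \cite{Lonke}.

\begin{tcolorbox}
\begin{proposition}\label{basic}
The function $N(s,t)$ is non-decreasing in $|s|$ and in $|t|$, so \eqref{norm} is a norm. The dual of $\Hs_{n,m}(E)$ is $\Hs_{n,m}(E^*)$. Moreover, $d(\Hs_{n,m}(E))=d(E)$, and $d(E)^2$ is the least $D$ for which there are $a,b$ with
\begin{equation}\label{sandwich}
N(v)^2\le av_1^2+bv_2^2\le D\,N(v)^2\qquad(v\in\R^2).
\end{equation}
\end{proposition}
\end{tcolorbox}
\begin{proof}
An even convex function is non-decreasing on $[0,\infty)$, which gives the first claim. The second follows from the Cauchy--Schwarz inequality and its equality case. If a quadratic form lies between $N^2$ and $DN^2$, then so does its average over sign changes. This gives the description of $d(E)$. The form $a|x|^2+b|y|^2$ shows that $d(\Hs_{n,m}(E))\le d(E)$, and the reverse inequality holds because $E$ is a subspace of $\Hs_{n,m}(E)$.
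\end{proof}

In the next proposition, operations on vectors are taken coordinatewise. Let $M(E)$ be the least constant in the $2$-concavity inequality
\begin{equation}\label{concavity}
\big(N(v)^2+N(w)^2\big)^{1/2}\le M(E)\,N\big(\sqrt{v^2+w^2}\big)\qquad(v,w\in\R^2).
\end{equation}

\begin{tcolorbox}
\begin{proposition}\label{distance}
$d(E)=\max\{M(E),M(E^*)\}$.
\end{proposition}
\end{tcolorbox}
\begin{proof}
By \eqref{sandwich}, $M(E)\le d(E)$ and $M(E^*)\le d(E^*)=d(E)$.

Put $D=\max\{M(E),M(E^*)\}^2$. Let $z=\sqrt{v^2+w^2}$ have positive coordinates, and choose $y$ with $N^*(y)=1$ and $\langle y,z\rangle=N(z)$. Then $N(z)=\langle yv/z,v\rangle+\langle yw/z,w\rangle$. The Cauchy--Schwarz inequality and \eqref{concavity} for $E^*$ give the left inequality in
\begin{equation}\label{twosided}
D^{-1}N(z)^2\le N(v)^2+N(w)^2\le D\,N(z)^2.
\end{equation}
The right one follows from \eqref{concavity}. By continuity, both hold for all $v,w$.

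For each ray in the closed positive quadrant, the pairs $(a,b)$ that satisfy \eqref{sandwich} on that ray form a closed strip. Two distinct strips have compact intersection. By Helly's theorem it is enough to show that any three strips meet. Three distinct rays are spanned by vectors of the form $v$, $w$ and $z=\sqrt{v^2+w^2}$. As $(a,b)$ ranges over the intersection of the first two strips, $az_1^2+bz_2^2$ fills the interval $[r,Dr]$, where $r=N(v)^2+N(w)^2$. By \eqref{twosided}, this interval meets $[N(z)^2,DN(z)^2]$.
\end{proof}

\section{When is $\Hs_{n,m}(E)$ an $L_p$-subspace?}

\subsection*{Preliminaries}
Fix $p>0$, not an even integer, and put
\[
q=\frac p2,\qquad \alpha=\frac{m+p}{2},\qquad\beta=\frac{n+p}{2},\qquad f(u)=\varphi(\sqrt u)^p.
\]
Let $k(u)=(1-u)_+^{\beta-1}$ if $n<\infty$, and $k(u)=e^{-u}$ if $n=\infty$. A distribution on $(0,\infty)$ is \emph{$\beta$-monotone} if it is given by a finite function of the form
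\begin{equation}\label{monotone}
F(u)=\int_{[0,\infty)}k(\lambda u)\,d\nu(\lambda)
\end{equation}
with a positive measure $\nu$, which is then unique. For $\beta=\infty$ this is complete monotonicity, by Bernstein's theorem. For an integer $\beta\ge2$ it means that $(-1)^jF^{(j)}$ is non-negative, non-increasing and convex for $0\le j\le\beta-2$; see Williamson \cite{Wil}. The role of these kernels for marginals of rotation invariant measures is classical \cite{Eaton,Schoenberg}.

For $a>0$ put $\chi_a(u)=u_+^{a-1}/\Gamma(a)$, and define distributions $\chi_a$ on $\R$ for all real $a$ by $\chi_{a-1}=\chi_a'$. The same formula for $\chi_a$ remains valid on $(0,\infty)$. Also $\chi_0=\delta$, $\chi_a*\chi_b=\chi_{a+b}$, and the Laplace transform of $\chi_a$ is $t^{-a}$. Convolution with $\chi_{-\alpha}$ is the Riemann--Liouville derivative of order $\alpha$. For a continuous function $h$ of polynomial growth on $[0,\infty)$, define
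\[
Sh=\chi_{-\alpha}*(\chi_{m/2}\,h),\qquad Th=\Gamma(-q)\,u^{1+q}\,(Sh)\big|_{(0,\infty)}.
\]
The operator $T$ commutes with dilations, $T1=1$ and $T(u^q)=0$. The value of $Th$ on a test function is the integral of $h$ against an integrable function of compact support. Hence $T$ commutes with locally uniform limits on $[0,\infty)$, and with dominated integrals over a parameter.

Let $\gamma$ be a random variable with density $\chi_{m/2}(u)e^{-u}$. The distribution $Sh$ is tempered and supported in $[0,\infty)$, so it is determined by its Laplace transform, which is
\begin{equation}\label{laplace}
\Psi_h(t)=t^\alpha\int_0^\infty e^{-tu}\chi_{m/2}(u)h(u)\,du=t^q\,\Ex h(\gamma/t)\qquad(t>0).
\end{equation}

\subsection*{Two preliminary lemmas}
For $n<\infty$, let $\Xi$ be uniformly distributed on $S^{n-1}$. For $n=\infty$, let $\Xi$ be a sequence of independent centered Gaussians of variance $1/2$. Let $\Theta$ be uniformly distributed on $S^{m-1}$, with $\Xi,\Theta,\gamma$ independent. Denote the first coordinates of $\Xi$ and $\Theta$ by $\xi=\xi_n$ and $\theta$. Then $g=\sqrt\gamma\,\theta$ is a centered Gaussian of variance $1/2$. Put
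\[
K(u)=\frac{\Ex|\xi+\sqrt u\,\theta|^p}{\Ex|\xi|^p},\qquad
\kappa=\frac{\Ex|\theta|^p}{\Ex|\xi|^p}=\lim_{u\to\infty}\frac{K(u)}{u^q}.
\]
For finite $n$ we shall use the moment formulas
\begin{equation}\label{moments}
\Ex\xi^{2i}=\frac{(1/2)_i}{(n/2)_i},\qquad
\frac{\Ex|g|^p}{\Ex|\xi|^p}=\frac{\Gamma(\beta)}{\Gamma(n/2)},
\end{equation}
where $(a)_i=a(a+1)\cdots(a+i-1)$.

\begin{tcolorbox}
\begin{lemma}\label{mixture}
The following are equivalent.

{\rm(a)} $\Hs_{n,m}(E)$ is an $L_p$-subspace.

{\rm(b)} For some finite positive measure $\mu$ on $[0,\pi/2]$,
\[
N(s,t)^p=\int\Ex|s\xi\cos\omega+t\theta\sin\omega|^p\,d\mu(\omega)\qquad(s,t\in\R).
\]

{\rm(c)} For some $c\ge0$ and some positive measure $\nu$ on $[0,\infty)$ with $\int(1+\lambda)^q\,d\nu<\infty$,
\[
f(u)=cu^q+\int K(\lambda u)\,d\nu(\lambda)\qquad(u\ge0).
\]
\end{lemma}
\end{tcolorbox}
\begin{proof}
Statements (b) and (c) correspond to each other under $\lambda=\tan^2\omega$ and $d\nu=\Ex|\xi|^p\cos^p\omega\,d\mu$. The term $cu^q$ comes from the atom of $\mu$ at $\pi/2$. If (b) holds, then
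\[
(x,y)\mapsto\langle x,\Xi\rangle\cos\omega+\langle y,\Theta\rangle\sin\omega
\]
is an isometry into the separable space $L_p(\mu\times\mathbb P)$, and (a) follows.

Assume (a), and first let $n<\infty$. The norm has a L\'evy representation
\[
\|(x,y)\|^p=\int|\langle x,a\rangle+\langle y,b\rangle|^p\,d\rho(a,b)
\]
with a finite positive measure $\rho$ on $S^{n+m-1}$. Averaging over $O(n)\times O(m)$ gives
\[
N(s,t)^p=\int\Ex\big|s|a|\xi+t|b|\theta\big|^p\,d\rho(a,b),
\]
which is (b). If we write $(\sqrt{2/n}\,|a|,|b|)$ in polar coordinates and absorb the radius into the measure, we also get (b) with $\xi_n'=\sqrt{n/2}\,\xi_n$ in place of $\xi_n$, for some finite measure $\mu_n$.

If (a) holds for $n=\infty$, then we have such a $\mu_n$ for every finite $n$. Realize $\xi_n$ as $g_1/(g_1^2+\dots+g_n^2)^{1/2}$, with $g_i$ independent copies of $g$. Then $\xi_n'\to g_1$ almost surely, and by \eqref{moments} also in every $L_r$, $r<\infty$. The integrands in (b) therefore converge, uniformly in $\omega$, to the integrand for $n=\infty$. For $s=t=1$ the limit is bounded away from zero, so the masses of the $\mu_n$ are bounded. Any weak$^*$ limit point satisfies (b).
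\end{proof}

The second lemma explains the choice of the operator $T$.

\begin{tcolorbox}
\begin{lemma}\label{kernel}
$TK=k$.
\end{lemma}
\end{tcolorbox}
\begin{proof}
By \eqref{laplace}, $\Psi_K(t)=\Ex|\sqrt t\,\xi+g|^p/\Ex|\xi|^p$. Fix an integer $j>q$. Since $(-1)^j\Psi_K^{(j)}$ is the Laplace transform of $u^jSK$, it suffices to prove that
\begin{equation}\label{goal}
(-1)^j\Psi_K^{(j)}(t)=\frac1{\Gamma(-q)}\int_0^\infty e^{-tu}u^{j-q-1}k(u)\,du.
\end{equation}
For $n=\infty$ we have $\Psi_K(t)=(1+t)^q$, and \eqref{goal} is Euler's integral.

Let $n<\infty$. The function $y(a)=\Ex|a+g|^p$ is even and extends to an entire function. Gaussian integration by parts gives $y''+2ay'=2py$, and hence the classical expansion
\[
y(a)=\Ex|g|^p\sum_{i\ge0}\frac{(-q)_i}{(1/2)_i}\frac{(-a^2)^i}{i!}.
\]
Substitute $a=\sqrt t\,\xi$, take expectations, and use \eqref{moments} and $n/2=\beta-q$:
\[
\Psi_K(t)=\frac1{\Gamma(-q)}\sum_{i\ge0}\frac{\Gamma(i-q)\Gamma(\beta)}{\Gamma(i-q+\beta)}\frac{(-t)^i}{i!}.
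\]
For $i\ge j$ the quotient of Gamma functions equals $\int_0^1u^{i-q-1}k(u)\,du$. Differentiating $j$ times and summing the series gives \eqref{goal}.
\end{proof}

We can now prove the characterization.

\begin{tcolorbox}
\begin{theorem}\label{main}
Let $2\le n\le\infty$ and $1\le m<\infty$, and let $p>0$ not be an even integer. Then $\Hs_{n,m}(E)$ is an $L_p$-subspace if and only if the following conditions hold.

{\rm(i)} $Tf$ is $\frac{n+p}2$-monotone.

{\rm(ii)} The measure $\nu$ that represents $Tf$ in \eqref{monotone} satisfies
\[
\kappa\int\lambda^{p/2}\,d\nu(\lambda)\le N(0,1)^p.
\]

{\rm(iii)} $\varphi\in C^{2\lfloor p/2\rfloor}(\R)$.

If $0<p<2$, then {\rm(i)} alone is necessary and sufficient.
\end{theorem}
\end{tcolorbox}
\begin{proof}
Put $j=\lfloor q\rfloor$. Since $2j<p$, differentiation under the integral sign shows that $t\mapsto\|h_1+th_2\|_p^p$ is of class $C^{2j}$ for all $h_1,h_2\in L_p$.

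Suppose that the space is an $L_p$-subspace. As $\varphi>0$, this observation gives (iii). Apply $T$ to the representation in Lemma~\ref{mixture}(c). By Lemma~\ref{kernel}, $Tf(u)=\int k(\lambda u)\,d\nu$, which is (i). Dividing the same representation by $u^q$ and letting $u\to\infty$ gives $N(0,1)^p=c+\kappa\int\lambda^q\,d\nu$, and (ii) follows.

\medskip

Conversely, assume (i) and put $F=Tf$. As $r\downarrow0$, the functions $f(ru)$ tend locally uniformly to $f(0)$, so $F(ru)\to f(0)$ as distributions. On the other hand, $F(ru)$ increases to the total mass of $\nu$. Hence
\begin{equation}\label{mass}
\nu([0,\infty))=f(0),\qquad 0\le F\le f(0).
\end{equation}
Assume also (ii) and (iii). Then $f_1(u)=\int K(\lambda u)\,d\nu$ is continuous and of polynomial growth, and $T(f-f_1)=0$. Thus $S(f-f_1)$ is supported at the origin, and is a finite combination of the distributions $\delta^{(i)}=\chi_{-i}$. Convolving with $\chi_\alpha$, we obtain a finite sum
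\[
f(t^2)-f_1(t^2)=\sum_{i\ge0}c_i|t|^{p-2i}\qquad(t\ne0).
\]
The left side is even. It is of class $C^{2j}(\R)$, by (iii) and by the opening observation applied to $\xi$ and $\sqrt\lambda\,\theta$ in $L_p(\nu\times\mathbb P)$. Near zero it is therefore an even polynomial plus $o(t^{2j})$. For $i\ge1$ the exponent $p-2i$ is smaller than $2j$ and is not an even integer. Considering the largest $i$ with $c_i\ne0$, we conclude that $c_i=0$ for all $i\ge1$. So $f=f_1+c_0u^q$. Letting $u\to\infty$ gives $c_0=N(0,1)^p-\kappa\int\lambda^q\,d\nu\ge0$. By Lemma~\ref{mixture}, the space is an $L_p$-subspace.

\medskip

Finally, let $p<2$. Then (iii) is automatic, and we must deduce (ii) from (i). Put $b=-1/\Gamma(-q)=q/\Gamma(1-q)$. By \eqref{mass}, the function $b\int_u^\infty v^{-1-q}F(v)\,dv$, extended by zero to $u\le0$, is locally integrable. Its derivative agrees with $Sf$ away from the origin. Taking Laplace transforms, we see that
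\[
\Psi_f(t)-b\int_0^\infty(1-e^{-tu})u^{-1-q}F(u)\,du
\]
is a polynomial. The first term equals $\Ex N(\sqrt t,\sqrt\gamma)^p$. The term subtracted from it lies between $0$ and $f(0)t^q$, because $t^q=b\int_0^\infty(1-e^{-tu})u^{-1-q}\,du$. The polynomial is thus $O(t^q)$ at infinity, and so it is constant. Letting $t\to0$ shows that its value is $N(0,1)^p\,\Ex\gamma^q$. By Proposition~\ref{basic}, $\Psi_f(t)\ge f(0)t^q$. Therefore
\[
b\int_0^\infty(1-e^{-tu})u^{-1-q}\big(f(0)-F(u)\big)\,du\le N(0,1)^p\,\Ex\gamma^q.
\]
Here $f(0)-F(u)=\int(1-k(\lambda u))\,d\nu$, by \eqref{mass}. Let $t\to\infty$ and apply Tonelli's theorem:
\[
\Big(b\int_0^\infty u^{-1-q}(1-k(u))\,du\Big)\int\lambda^q\,d\nu\le N(0,1)^p\,\Ex\gamma^q.
\]
An integration by parts shows that the factor in parentheses is $\Gamma(\beta)/\Gamma(\beta-q)$ for finite $n$, and $1$ for $n=\infty$. In both cases it equals $\Ex|g|^p/\Ex|\xi|^p=\kappa\,\Ex\gamma^q$. This proves (ii).
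\end{proof}

\begin{tcolorbox}
\begin{corollary}\label{L1}
For every $E$ and every $2\le n\le\infty$, the space $\Hs_{n,1}(E)$ is an $L_1$-subspace if and only if
\[
F(u)=\varphi(\sqrt u)-\sqrt u\,\varphi'(\sqrt u)
\]
is $\frac{n+1}2$-monotone. For $n=\infty$, this holds if and only if $\varphi$ is smooth on $(0,\infty)$ and $\varphi''(\sqrt u)$ is completely monotone there.
\end{corollary}
\end{tcolorbox}
\begin{proof}
For $p=m=1$ we have $\alpha=1$ and $Tf=f-2uf'=F$. Wherever $\varphi'(\sqrt u)$ exists, $F(u)=\partial_1N(1,\sqrt u)\ge0$. The last claim follows from this and from $F'(u)=-\frac12\varphi''(\sqrt u)$.
\end{proof}

\begin{remark}
The case $n=\infty$ contains the main theorem of \cite{Lonke}. For odd $n$, the corollary completes the necessary condition of that paper to a characterization. For instance, a norm of revolution on $\R^4$ defines an $L_1$-subspace exactly when $F$ is convex.
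\end{remark}

\section{Analytic perturbations of the Euclidean norm}

For $0<r<2$, let $U_r=\{u\in\mathbb C:|u+3|>r\}\cup\{\infty\}$. Denote by $\mathcal A(r,\eps)$ the set of functions $R$ that are holomorphic in $U_r$, are real on $[0,\infty)$, and satisfy $|R-1|\le\eps$ in $U_r$. For such $R$, with $\eps<1$, put
\[
N_R(s,t)=\big((s^2+t^2)\,R(t^2/s^2)\big)^{1/2}.
\]
It is important that $U_r$ contains the point $-1$. Lonke \cite{Lonke} found arbitrarily small smooth perturbations of the Euclidean norm for which $\Hs_{\infty,1}(E)$ is not an $L_1$-subspace. In the present notation, they have a pole at $-1$.

We first check that our class is preserved by duality.

\begin{tcolorbox}
\begin{lemma}\label{dual}
For every $0<\eta<1$ there is $\eps>0$ such that if $R\in\mathcal A(\frac12,\eps)$, then $N_R$ is a norm, and its dual norm is $N_{R^*}$ for some $R^*\in\mathcal A(1,\eta)$.
\end{lemma}
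\end{tcolorbox}
\begin{proof}
The coordinate $w=1/(u+3)$ maps $U_r$ onto the disc $|w|<1/r$. Write $R(u)=\widetilde R(w)$. By Cauchy's estimates, $\widetilde R-1$ and its first two derivatives are $O(\eps)$ on $|w|\le3/2$. The function
\[
h(\omega)=N_R(\cos\omega,\sin\omega)=\widetilde R\Big(\frac{\cos^2\omega}{1+2\cos^2\omega}\Big)^{1/2}
\]
therefore satisfies $h>0$ and $h+h''>0$ when $\eps$ is small. Hence $N_R$ is a smooth norm.

For $u\ge0$, the gradient of $\frac12N_R^2$ at $(1,\sqrt u)$ is $(A_1,\sqrt u\,A_2)$, where
\begin{align*}
A_1&=R-u(1+u)R'=\widetilde R+(1-3w)(1-2w)\widetilde R',\\
A_2&=R+(1+u)R'=\widetilde R-w(1-2w)\widetilde R'.
\end{align*}
The dual norm of this gradient is $N_R(1,\sqrt u)$. Put $v=u(A_2/A_1)^2$. Since
\[
A_1^2+uA_2^2=(1+u)\big(R^2+u(1+u)^2(R')^2\big),
\]
we obtain
\begin{equation}\label{dualformula}
\frac{N_R^*(1,\sqrt v)^2}{1+v}=Z(w),\qquad
Z=\frac{\widetilde R}{\widetilde R^2+w(1-3w)(1-2w)^2(\widetilde R')^2}.
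\end{equation}
Moreover,
\[
\frac1{v+3}=\Lambda(w),\qquad \Lambda=\frac{w}{3w+(1-3w)(A_2/A_1)^2}.
\]
For small $\eps$, both $Z$ and $\Lambda$ are holomorphic on $|w|\le3/2$, where $Z=1+O(\eps)$ and $\Lambda(w)=w+O(\eps)$. By Rouch\'e's theorem, every point of the unit disc has exactly one preimage under $\Lambda$ in $|w|<3/2$, counted with multiplicity. This defines a holomorphic inverse $\Lambda^{-1}$ on the unit disc. Since $\Lambda$ is real on $[0,1/3]$ and fixes both endpoints, $\Lambda^{-1}$ maps $(0,1/3]$ into itself. By \eqref{dualformula}, the function $R^*(v)=Z(\Lambda^{-1}(1/(v+3)))$ has the required properties.
\end{proof}

Fix $m$ and a compact set $\mathcal P\subset(0,\infty)$ that contains no even integer.

\begin{tcolorbox}
\begin{lemma}\label{positive}
There is $0<\eta<1$ such that if $N=N_R$ with $R\in\mathcal A(1,\eta)$, then $\Hs_{\infty,m}(E)$ is an $L_p$-subspace for every $p\in\mathcal P$.
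\end{lemma}
\end{tcolorbox}
\begin{proof}
We verify condition (c) of Lemma~\ref{mixture}. Let $\eta\le1/2$ and $u\ge0$. The constants implied by $O(\cdot)$ will depend only on $m$ and $\mathcal P$. For $n=\infty$ we have $\Ex K(\gamma u)=(1+u)^q$. Hence
\begin{equation}\label{euclid}
(z+u)^q=z^\alpha\int_0^\infty K(\lambda u)\chi_{m/2}(\lambda)e^{-\lambda z}\,d\lambda
\end{equation}
for $z>0$, and by analytic continuation for $\operatorname{Re}z>0$. We shall write $f$ as a superposition of the functions \eqref{euclid} with $\operatorname{Re}z\ge1$, in which $z=1$ dominates.

Put $J=R^q$, so that $f(u)=(1+u)^qJ(u)$ and $J=1+O(\eta)$ in $U_1$. The function $z\mapsto(J(z)-J(-1))/(1+z)$ is holomorphic in $U_1$, vanishes at infinity, and is $O(\eta)$ on the circle $|z+3|=3/2$. Cauchy's formula gives
\begin{equation}\label{cauchy}
f(u)=J(-1)(1+u)^q+\int\frac{(1+u)^{q+1}}{u+\zeta}\,d\tau(\zeta),
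\end{equation}
where $\tau$ is a complex measure on the circle $|\zeta-3|=3/2$, of total variation $O(\eta)$.

Fix $\zeta$ on this circle. Let $z$ run once counterclockwise along the circle $\mathcal C=\{|z-3|=2\}$, from $1$ to $1$, and continue $\log(\zeta-z)$ along the way, starting from its principal value. This logarithm increases by $2\pi i$, while $(z+u)^{q+1}$ returns to its initial value. Integrating the identity
\[
\frac{d}{dz}\,\frac{(z+u)^{q+1}}{(\zeta-z)^{q+1}}=(q+1)(u+\zeta)\frac{(z+u)^q}{(\zeta-z)^{q+2}},
\]
we find that
\[
\frac{(1+u)^{q+1}}{u+\zeta}=\frac{(q+1)(\zeta-1)^{q+1}}{e^{-2\pi iq}-1}\int_{\mathcal C}\frac{(z+u)^q}{(\zeta-z)^{q+2}}\,dz.
\]
Here $|\zeta-z|\ge1/2$, and $e^{-2\pi iq}-1$ is bounded away from zero for $p\in\mathcal P$. So the integral in \eqref{cauchy} equals $\int(z+u)^q\,d\rho(z)$ for a complex measure $\rho$ on $\mathcal C$ of total variation $O(\eta)$. Insert \eqref{euclid}, use Fubini's theorem and take real parts. The result is
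\[
f(u)=\int_0^\infty K(\lambda u)\chi_{m/2}(\lambda)e^{-\lambda}\,
\operatorname{Re}\Big[J(-1)+\int z^\alpha e^{-\lambda(z-1)}\,d\rho(z)\Big]\,d\lambda.
\]
On $\mathcal C$ we have $\operatorname{Re}z\ge1$ and $|z|\le5$. The bracket is therefore $1+O(\eta)$, uniformly in $\lambda\ge0$, and its real part is positive and bounded when $\eta$ is small.
\end{proof}

\begin{tcolorbox}
\begin{theorem}\label{Lp}
There is $\eps>0$, depending only on $m$ and $\mathcal P$, with the following property. For every $R\in\mathcal A(\frac12,\eps)$ the function $N_R$ is a norm, and if $E=(\R^2,N_R)$, then $\Hs_{\infty,m}(E)$ and its dual are $L_p$-subspaces for all $p\in\mathcal P$.

Consequently, over both the real and the complex field, there is an infinite dimensional Banach space $X$, not isometric to a Hilbert space, such that $X$ and $X^*$ embed isometrically into $L_p$ for all $p\in\mathcal P$.
\end{theorem}
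\end{tcolorbox}
\begin{proof}
Take $\eta$ from Lemma~\ref{positive} and $\eps\le\eta$ from Lemma~\ref{dual}. Then Lemma~\ref{positive} applies to both $E$ and $E^*$, and the first statement follows from Proposition~\ref{basic}. The choice $R(u)=1+\eps/(u+3)$ gives the norm \eqref{example}. It is not Euclidean, because $(1+u)R(u)$ is not affine.

For $m=2$, the same formula defines a complex norm on $\ell_2(\mathbb C)\oplus\mathbb C$. The complex dual is isometric, over $\R$, to the real dual. If $V$ is a real-linear isometry of a complex space into real $L_p$, then $\widetilde Vx=Vx-iV(ix)$ is complex-linear. Averaging $\|x\|^p=\|\operatorname{Re}(e^{i\omega}\widetilde Vx)\|_p^p$ over $\omega$ shows that $\widetilde V$ is a constant multiple of an isometry.
\end{proof}

\begin{remark}
For $\mathcal P=\{1\}$ and real scalars, the existence of $X$ is Theorem~1.2 of \cite{RZ}. That paper also announces a solution of the finite dimensional complex problem for $p=1$. Since $L_p$ embeds isometrically into $L_1$ for $1<p<2$, each of these exponents gives a stronger conclusion than $p=1$. For $p=2$, of course, no such $X$ exists.
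\end{remark}

\section{The spherical norms}

In this section $p=m=1$. For $2\le n\le\infty$, put $c_n=1/\Ex|\xi_n|$, and let $E_n$ be the plane with the norm
\[
G_n(s,t)=c_n\,\Ex|s\xi_n+t|.
\]
This is the norm for which $\nu$ is a unit mass at $1$ and $c=0$ in Lemma~\ref{mixture}. For finite $n$, the space $\Hs_{n,1}(E_n)$ is isometric to the space of affine functions in $L_1(S^{n-1})$. For $n=\infty$ we recover the One Gaussian Norm of \cite{Lonke}.

\subsection{The dual norm}

The case $n=\infty$ of the next lemma is the theorem of Ryabogin and Zvavitch. We parametrize the dual norm as was done for that case in \cite{Lonke,RZ}.

\begin{tcolorbox}
\begin{lemma}\label{sphere}
For $2\le n\le\infty$, the space $\Hs_{\infty,1}(E_n^*)$ is an $L_1$-subspace. Moreover, $G_n(s,t)^2\le s^2+c_n^2t^2$.
\end{lemma}
\end{tcolorbox}
\begin{proof}
For finite $n$, put $a=(n-1)/2$, $b=1$ and $I=(-1,1)$. For $n=\infty$, put $a=1$, $b=0$ and $I=\R$. The function $\varphi(s)=G_n(1,s)$ is of class $C^1$ on $\R$ and real analytic on $I$, since $\varphi''$ is a multiple of the density of $\xi_n$. Write $W=1-bs^2$. By Lemma~\ref{kernel}, for $s\in I$,
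\[
\varphi(s)-s\varphi'(s)=k(s^2),\qquad\varphi''(s)=-2k'(s^2)=\frac{2a\,k(s^2)}{W}.
\]
The odd function $\sigma(s)=\varphi'(s)/k(s^2)$ therefore satisfies
\begin{equation}\label{ode}
\frac{d\sigma}{ds}=\frac{2a(1+s\sigma)}{W}>0.
\end{equation}
It tends to infinity at the right end of $I$. Hence it has an odd, real analytic inverse $s=s(\sigma)$, defined on all of $\R$.

The gradient of $G_n$ at $(1,s)$ is $k(s^2)(1,\sigma)$, and it has dual norm one. So $\psi(\sigma)=G_n^*(1,\sigma)=1/k(s^2)$ is smooth, and the gradient of $G_n^*$ at $(1,\sigma)$ is the norming vector $(1,s)/\varphi(s)$. Its first coordinate is
\[
F=\psi(\sigma)-\sigma\psi'(\sigma)=1/\varphi(s).
\]
By Corollary~\ref{L1}, we must show that $F$ is completely monotone as a function of $u=\sigma^2$.

Put $A=s/\sigma$ and $C=1/(1+s\sigma)$. The functions $A,C,W,F$ are positive, even and real analytic in $\sigma$, so they are smooth functions of $u\in[0,\infty)$. By \eqref{ode}, $ds/d\sigma=WC/(2a)$. Integrating from $0$ to $\sigma$ gives
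\begin{equation}\label{A}
A(u)=\frac1{2a}\int_0^1W(r^2u)\,C(r^2u)\,dr.
\end{equation}
Since $\frac d{du}=\frac1{2\sigma}\frac d{d\sigma}$ and $\varphi'(s)/\varphi(s)=\sigma C$, we also have
\begin{equation}\label{system}
-\frac{dW}{du}=\frac{bAWC}{2a},\qquad
-\frac{dC}{du}=\frac{C^2}2\Big(A+\frac{WC}{2a}\Big),\qquad
-\frac{dF}{du}=\frac{FWC^2}{4a}.
\end{equation}
Let $\mathcal M_l$ be the set of smooth functions $h$ on $[0,\infty)$ with $(-1)^jh^{(j)}\ge0$ for $0\le j\le l$. It is a convex cone closed under products, and $W,C,F\in\mathcal M_0$. If $W,C,F\in\mathcal M_l$, then $A\in\mathcal M_l$ by \eqref{A}. The right sides in \eqref{system} then belong to $\mathcal M_l$, so that $W,C,F\in\mathcal M_{l+1}$. By induction, $F$ is completely monotone.

For the last claim, put $Q(v)=\varphi(\sqrt v)^2$. If $v=s^2$ with $s\in I$, then $Q'/(Q-vQ')=\sigma/s=1/A$. This is non-decreasing in $v$, because $A\in\mathcal M_1$. Its derivative is $QQ''/(Q-vQ')^2$, so $Q''\ge0$ for these $v$. For finite $n$, the function $Q$ is of class $C^1$ and equals $c_n^2v$ on $[1,\infty)$. Thus in all cases $Q$ is convex on $[0,\infty)$. Since $Q(0)=1$ and $Q(v)/v\to c_n^2$, it follows that $Q(v)\le1+c_n^2v$.
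\end{proof}

\subsection{The largest distance from Hilbert space}

For $2\le n\le\infty$ define
\[
d_n=\max_{t\ge0}\frac{\sqrt{1+t^2}}{\Ex|c_n\xi_n+t|}.
\]
By Lemma~\ref{sphere} the quotient is at least $1$. It tends to $1$ at both ends of $(0,\infty)$, so the maximum is attained at some $t>0$. The number $d_\infty\approx1.10$ is the distance computed in \cite{RZ}.

\begin{tcolorbox}
\begin{theorem}\label{extremal}
Let $2\le n\le\infty$. If $X=\Hs_{n,1}(E)$ and $X^*$ are both $L_1$-subspaces, then
\[
d(X)\le d_n.
\]
The space $X=\Hs_{n,1}(E_n)$ satisfies these assumptions and gives equality. Furthermore, $d_n>d_\infty$ for every finite $n$, and $d_n\to d_\infty$.
\end{theorem}
\end{tcolorbox}
\begin{proof}
The inequality in Lemma~\ref{sphere} gives $d(E_n)\le d_n$. Taking $v=(1,0)$ and $w=(0,t/c_n)$ in \eqref{concavity} gives $M(E_n)\ge d_n$. Hence, by Proposition~\ref{distance},
\[
M(E_n)=d(E_n)=d_n.
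\]
The space $\Hs_{n,1}(E_n)$ is an $L_1$-subspace by Lemma~\ref{mixture}. Its dual is a subspace of $\Hs_{\infty,1}(E_n^*)$, so it is an $L_1$-subspace by Lemma~\ref{sphere}. With Proposition~\ref{basic}, this proves the statement about equality.

Now let $\Hs_{n,1}(E)$ be any $L_1$-subspace. By Lemma~\ref{mixture}(b), $N=\int N_\omega\,d\mu(\omega)$ for a positive measure $\mu$, where $N_\omega(s,t)=G_n(s\cos\omega,t\sin\omega)$. Each $N_\omega$ satisfies \eqref{concavity} with the constant $d_n$. By Minkowski's inequality,
\[
\big(N(v)^2+N(w)^2\big)^{1/2}\le\int\big(N_\omega(v)^2+N_\omega(w)^2\big)^{1/2}d\mu\le d_n\,N\big(\sqrt{v^2+w^2}\big).
\]
Thus $M(E)\le d_n$. If the dual space is an $L_1$-subspace as well, then also $M(E^*)\le d_n$, and Propositions~\ref{basic} and~\ref{distance} give $d(X)\le d_n$.

Let $n<\infty$. By polar decomposition of a Gaussian vector, $c_\infty\xi_\infty$ has the law of $\rho\,c_n\xi_n$, where $\rho$ is independent of $\xi_n$, has a positive density on $(0,\infty)$, and has mean one. For $t>0$, the convex function $r\mapsto\Ex|rc_n\xi_n+t|$ is constant near zero and unbounded, so it is not affine on $(0,\infty)$. Jensen's inequality is therefore strict:
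\[
\Ex|c_\infty\xi_\infty+t|>\Ex|c_n\xi_n+t|\qquad(t>0).
\]
At a point where $d_\infty$ is attained, this gives $d_n>d_\infty$.

Finally, in the realization used in the proof of Lemma~\ref{mixture}, $c_n\xi_n\to c_\infty\xi_\infty$ in $L_1$. The denominators in the definition of $d_n$ thus converge uniformly in $t$, and they are at least $\max\{1,t\}$. Hence $d_n\to d_\infty$.
\end{proof}

\begin{remark}
A finite dimensional space is an $L_1$-subspace exactly when the polar of its unit ball is a zonoid. So for $2\le n<\infty$, the unit ball of $\Hs_{n,1}(E_n)$ and its polar are both zonoids in $\R^{n+1}$. Since $G_n(s,t)=c_n|t|$ for $|s|\le|t|$, the first body has two facets and the second is not smooth.

For $n=3$ the variable $\xi_3$ is uniform on $[-1,1]$. One finds $d_3=2/\sqrt3$ and $G_3^*(s,t)=\frac12(|s|+\sqrt{s^2+t^2})$. The unit ball is then a multiple of the barrel $B_2^4+B_2^3$ from \cite{L97}, which is thus extremal among bodies of revolution in $\R^4$.
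\end{remark}

\begin{remark}
Since $\Hs_{n,1}(E)\subset\Hs_{n,m}(E)$, and likewise for $E^*$, the bound $d(X)\le d_n$ holds for every $m$. We do not know whether it remains true, even asymptotically, for spaces without rotational symmetry.
\end{remark}

\end{document}
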